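\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\bt}{\mathbf t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\e}{\mathsf e}
\newcommand{\Prow}{P_{\rm r}}
\newcommand{\Pcol}{P_{\rm c}}
\DeclareMathOperator{\LR}{LR}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\Tr}{Tr}
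\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Wg}{Wg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\inv}{inv}

\title{Group-adapted commutant structure of\\ $U^{\ot p}\ot (U^*)^{\ot q}$ transformations in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct irreducible matrix units, adapted to the group $S(p)\times S(q)$, for the algebra of permutation operators partially transposed on $q$ out of $p+q$ systems. The formulas cover every irreducible representation (irrep), all $p$ and $q$, and every local dimension $d$. They contain no unknown Clebsch--Gordan coefficients and require no diagonalization. Multiplicities are resolved by Littlewood--Richardson tableaux, whose overlap matrix we show to be triangular with an explicit product on the diagonal. We also factorize the Gram matrix of the vectors built from maximally entangled pairs, and find its generalized inverse, rank and extreme eigenvalues.
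\end{abstract}

\section{Introduction}

Operators commuting with $U^{\ot p}\ot(U^*)^{\ot q}$ for all $U\in U(d)$ describe covariant channels, cloning machines and port-based teleportation. They form the algebra $\cA_{p,q}$ of partially transposed permutation operators, which is a representation of the walled Brauer algebra \cite{Koike,BCHLLS}. In these applications the systems on each side are usually interchangeable. One therefore wants \emph{group-adapted} bases of the irreps, in which $S(p)\times S(q)$ acts by its own irreducible matrices.

Studzi\'nski, Horodecki and Mozrzymas \cite{SHM} built such bases for $q=1$ and $d>n-2$, where $n=p+q$. They attached a maximally entangled pair to an irrep of $S(n-2)$, bounded the Gram matrix of the resulting vectors below by $d-n+2$, and used its inverse to define a biorthogonal basis and matrix units. They asked for the rank of this matrix at small $d$, and for an extension to $q>1$. The case $q=1$ was completed in \cite{MHS,MSH}.

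For general $p,q,d$, Grinko, Burchardt and Ozols \cite{GBO} found all irreps in the Gelfand--Tsetlin basis, which is adapted to $S(p)$ but not to $S(q)$. The obstacle to adapting it to both groups is that irreps of $S(p)\times S(q)$ occur with Littlewood--Richardson multiplicities. Explicit adapted units are known for the highest ideal \cite{SMKH} and, up to the diagonalization of a Gram matrix, for the second highest ideal of $\cA_{p,p}$ \cite{SMMHG}. For the other ideals there is a numerical construction from Clebsch--Gordan coefficients \cite{SMMHG}, and an iterative algorithm which has been carried through for $\cA_{2,2}$ \cite{HSM}. To our knowledge no general formula has been given.

In this paper we give such a formula. Our results hold for all $p,q,d\geq1$.
\begin{enumerate}
\item We construct a group-adapted biorthogonal basis of every irrep, with the matrices of the generators and the matrix units (Theorem~\ref{thm:main}). We start from the basis of \cite{GBO}. The new step is a triangularity theorem which decomposes Young's orthogonal form of an arbitrary skew diagram (Theorem~\ref{thm:tri}).
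\item For any number of entangled pairs we factorize the Gram matrix, and find a generalized inverse, the rank and the exact extreme eigenvalues (Theorem~\ref{thm:gram}).
\item We obtain a second, Hermitian, description of every irrep from a tight frame with weights in product form (Theorem~\ref{thm:frame}).
\end{enumerate}

Several ideas come from earlier work. The bijections attached below to Littlewood--Richardson tableaux are the pictures of James and Peel \cite{JP} and Zelevinsky \cite{Zel}, who used them for filtrations and intertwining numbers of skew modules. Inverting a triangular overlap matrix of Young symmetrizers is Young's method for his natural units \cite{GM}, and the Bruhat triangularity of Young's form is familiar \cite{Ram,AH}. Bases adapted to product subgroups have been computed from linear equations \cite{Chilla} and in asymptotic regimes \cite{dMKIS}. Our factorization extends that of Jucys \cite{Jucys,ZJ}; determinants of the Gram matrices were already known \cite{SS}. The eigenvalues of the sum of all contractions appear in \cite{CDDM,Gon}. Dividing by them recursively is the device behind Helpin's central idempotents of the Brauer algebra \cite{Helpin} and behind path formulas for inverse Shapovalov forms \cite{Mudrov}.

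Section~\ref{sec:pre} recalls the known results that we use. Section~\ref{sec:res} states our results, and Section~\ref{sec:ex} gives examples and an application. All proofs are in the Appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Young's orthogonal form}

A box $(i,j)\in\mathbb Z^2$ lies in row $i$, counted downwards, and in column $j$. Its content is $c(i,j)=j-i$. Boxes are ordered componentwise. A \emph{skew diagram} is a finite set $\theta$ of boxes which, together with $x\leq x'$, contains every box between them. The set $\SYT(\theta)$ of standard tableaux consists of the order-preserving bijections $z:\theta\to\{1,\dots,|\theta|\}$. A permutation $u$ acts on fillings by $uz=u\circ z$.

The space $\cS^\theta$ has the orthonormal basis $\ket z$, $z\in\SYT(\theta)$. It carries the real orthogonal representation $\varphi^\theta$ of $S(|\theta|)$ in which $\tau_i=(i\ i{+}1)$ acts by
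\begin{equation}\label{eq:young}
\tau_i\ket z=\frac1r\ket z+\sqrt{1-\frac1{r^2}}\,\ket{\tau_iz},\qquad r=c(z^{-1}(i+1))-c(z^{-1}(i)).
\end{equation}
The second term is zero when $\tau_iz$ is not standard \cite{Ram}. For a partition $\mu\vdash q$ this is the irrep $\cS^\mu$, of dimension $d_\mu$, with matrix units
\[
E^\mu_{tt'}=\frac{d_\mu}{q!}\sum_{\pi\in S(q)}\varphi^\mu_{tt'}(\pi)\,\pi .
\]
The element $\sum_{i<j}(i\,j)$, with $j$ fixed, multiplies $\ket t$ by the content of the box containing $j$. We write $\ell(\mu)$ for the number of rows, $c(\mu)$ for the sum of contents, and $H_\mu=|\mu|!/d_\mu$.

We \emph{read} a skew diagram row by row from the top, each row from right to left. The set $\LR(\theta,\mu)$ of Littlewood--Richardson tableaux consists of the fillings $f$ of $\theta$ with $\mu_i$ letters $i$ such that rows increase weakly, columns increase strictly, and every initial segment of the reading word has at least as many letters $i$ as $i+1$. The Littlewood--Richardson rule \cite{Fulton} gives
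\begin{equation}\label{eq:LR}
\dim\cS^\theta=\sum_\mu|\LR(\theta,\mu)|\,d_\mu .
\end{equation}

\subsection{Mixed Schur--Weyl duality}

Let $\cH_{p,q}=(\mathbb C^d)^{\ot n}$, with the systems labelled $1,\dots,p,q',\dots,1'$ in this order. The algebra $\cA_{p,q}$ is spanned by the operators $V'(\sigma)$, $\sigma\in S(n)$, where $V(\sigma)$ permutes the systems and $V'(\sigma)$ is its transposition on the primed ones. Let $F:\cH_{p-1,q-1}\to\cH_{p,q}$ insert $\ket\Phi=\sum_i\ket{ii}$ on the systems $p,q'$. The algebra is generated by $G=S(p)\times S(q)$ and the contraction $\e=FF^\dagger$.

Its irreps are labelled by pairs of partitions $\alpha\vdash a=p-k$ and $\beta\vdash b=q-k$, where $0\le k\le\min(p,q)$ and $\ell(\alpha)+\ell(\beta)\le d$ \cite{Koike,BCHLLS}. Such a pair defines the highest weight
\[
\gamma=(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1)\in\mathbb Z^d .
\]
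The irrep is the space $L_\gamma=L_\gamma^{p,q}$ of highest weight vectors of weight $\gamma$. Its multiplicity in $\cH_{p,q}$ is the dimension $m_\gamma$ of the corresponding irrep of $U(d)$. The space $\Omega=L^{a,b}_\gamma$ is annihilated by all contractions and is isomorphic to $\cS^\alpha\ot\cS^\beta$.

Call $\lambda\vdash p$ \emph{admissible} if $\ell(\lambda)\le d$ and $\lambda_i\geq\gamma_i$ for all $i\le d$. Then
\[
\theta(\lambda)=\{(-i,-j):\ 1\le i\le d,\ \gamma_i<j\le\lambda_i\}
\]
is a skew diagram with $q$ boxes. Its standard tableaux are the paths from $\lambda$ down to $\gamma$. Suppose that $\lambda=\bar\lambda+\square$ with $\ell(\lambda)\le d$, and that $\bar\lambda$ is admissible. For $y\in\SYT(\theta(\bar\lambda))$, let $y^\lambda\in\SYT(\theta(\lambda))$ be obtained by raising all entries by one and putting $1$ in the new box. For $s\in\SYT(\lambda)$, let $\bar s$ be $s$ with its largest entry deleted. In this notation the main theorem of \cite{GBO} reads as follows.

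\begin{fact}\label{fact:GT}
There is a unitary identification $L_\gamma=\bigoplus_\lambda\cS^\lambda\ot\cS^{\theta(\lambda)}$, with $\lambda$ admissible, such that $S(p)$ acts by $\varphi^\lambda$ and the exchange of the tensor factors in positions $p+i$ and $p+i+1$ acts by $\varphi^{\theta(\lambda)}(\tau_i)$. The only nonzero entries of $\e$ are
\[
\bra{s,y^\lambda}\,\e\,\ket{s',y^{\lambda'}}=\frac{\sqrt{m_\lambda m_{\lambda'}}}{m_{\bar\lambda}},
\]
where $s\in\SYT(\lambda)$, $s'\in\SYT(\lambda')$, $\bar s=\bar s'$ has shape $\bar\lambda$, and $y\in\SYT(\theta(\bar\lambda))$.
\end{fact}

Our primed labels run backwards. Hence $\pi\in S(q)$ acts by $\varphi^{\theta(\lambda)}(w_0\pi w_0)$, where $w_0(i)=q+1-i$.

\section{An analysis of the commutant of $U^{\ot p}\ot(U^*)^{\ot q}$}\label{sec:res}

\subsection{Some notation regarding Littlewood--Richardson tableaux}

Fix $\mu\vdash q$ and number its boxes by $1,\dots,q$ in two ways. The numbering $R$ goes row by row from the top, each row from right to left. The numbering $C$ goes column by column from the right, each column from top to bottom. Let $S_R\subset S(q)$ be the group preserving the $R$-labels of each row, and $S_C$ the group preserving the $C$-labels of each column. Put
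\[
w=R\circ C^{-1},\qquad \Prow=\frac1{|S_R|}\sum_{u\in S_R}u,\qquad \Pcol=\frac1{|S_C|}\sum_{u\in S_C}\sgn(u)\,u .
\]

Let $\theta$ be any skew diagram with $q$ boxes and let $f\in\LR(\theta,\mu)$. Denote by $x_f(i,j)$ the box of $\theta$ holding the $j$-th letter $i$ of the reading word. Then $x_f:\mu\to\theta$ is a bijection, and it gives two fillings of $\theta$,
\[
R_f=R\circ x_f^{-1},\qquad C_f=C\circ x_f^{-1}.
\]
For boxes $y<y'$ of $\mu$ put $r_f(y,y')=c(x_f(y))-c(x_f(y'))$.

\begin{lemma}\label{lem:pic}
The fillings $R_f$ and $C_f$ are standard. For $y<y'$ we have $r_f(y,y')\geq1$, and $r_f(y,y')\geq2$ if $y,y'$ share neither a row nor a column.
\end{lemma}

We write $f\unlhd g$ if, for all $l$ and $i$, the first $l$ letters of the reading word of $f$ include at most as many letters $\le i$ as the first $l$ letters of $g$. This is a partial order on $\LR(\theta,\mu)$.

\subsection{Basis vectors and their overlaps}

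\begin{definition}
The \emph{overlap matrix} of $(\theta,\mu)$ is
\[
M_{fg}=\bra{R_f}\,\Prow\, w\,\Pcol\,\ket{C_g},\qquad f,g\in\LR(\theta,\mu),
\]
where permutations act on $\cS^\theta$ by \eqref{eq:young}.
\end{definition}

\begin{theorem}\label{thm:tri}
We have $M_{fg}=0$ unless $f\unlhd g$, and
\begin{equation}\label{eq:diag}
M_{ff}=\frac1{|S_R||S_C|}\prod_{\substack{y<y'\\ \text{same row or column}}}\Bigl(1+\frac1{r_f(y,y')}\Bigr)\prod_{\substack{y<y'\\ \text{otherwise}}}\sqrt{1-\frac1{r_f(y,y')^2}}\;>\;0 .
\end{equation}
Consequently $M$ is invertible, and $D=M^{-1}$ is the sum over chains
\begin{equation}\label{eq:D}
D_{fg}=\sum_{f=f_0\lhd f_1\lhd\dots\lhd f_l=g}(-1)^l\,\frac{M_{f_0f_1}M_{f_1f_2}\cdots M_{f_{l-1}f_l}}{M_{f_0f_0}M_{f_1f_1}\cdots M_{f_lf_l}} .
\end{equation}
\end{theorem}

Thus one divides only by the products \eqref{eq:diag}, which never vanish. This is why the construction below needs no condition on $d$.

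\subsection{Biorthogonal basis. Irreducible representations for $V'(\sigma)$}

Let $t_0\in\SYT(\mu)$ be the tableau filled row by row from left to right.

\begin{definition}\label{def:basis}
For admissible $\lambda$, $\mu\vdash q$, $f\in\LR(\theta(\lambda),\mu)$ and $t\in\SYT(\mu)$, define vectors in $\cS^{\theta(\lambda)}$ by
\begin{equation}\label{eq:basis}
\ket{\psi^\lambda_{f,t}}=w_0E^\mu_{tt_0}\,w\,\Pcol\ket{C_f},\qquad
\ket{\phi^\lambda_{f,t}}=\sum_{g\unrhd f}D_{fg}\,w_0E^\mu_{tt_0}\ket{R_g}.
\end{equation}
For a label $A=(\lambda,\mu,f,s,t)$ with $s\in\SYT(\lambda)$, put $\ket{\psi_A}=\ket s\ot\ket{\psi^\lambda_{f,t}}$ and $\ket{\phi_A}=\ket s\ot\ket{\phi^\lambda_{f,t}}$. Let $\omega^\gamma_{AB}\in\cA_{p,q}$ act as $\ket{\psi_A}\bra{\phi_B}$ on $L_\gamma$ and as zero on the other irreps. For $O\in\cA_{p,q}$ write $[O]^\gamma_{AB}=\bra{\phi_A}O\ket{\psi_B}$.
\end{definition}

We can now state the main result.

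\begin{theorem}\label{thm:main}
Let $p,q,d\geq1$ be arbitrary.

a) The vectors $\psi_A$ and $\phi_A$ are biorthogonal bases of $L_\gamma$. The operators $\omega^\gamma_{AB}$ form a basis of $\cA_{p,q}$, and
\[
\omega^\gamma_{AB}\,\omega^{\gamma'}_{A'B'}=\delta_{\gamma\gamma'}\delta_{BA'}\,\omega^\gamma_{AB'} .
\]

b) For $A=(\lambda,\mu,f,s,t)$, $B=(\lambda',\mu',g,s',t')$ and $(\sigma,\pi)\in G$, the generators have the matrix elements
\begin{align}
[(\sigma,\pi)]^\gamma_{AB}&=\delta_{\lambda\lambda'}\delta_{\mu\mu'}\delta_{fg}\,\varphi^\lambda_{ss'}(\sigma)\,\varphi^\mu_{tt'}(\pi),\label{eq:perm}\\
[\e]^\gamma_{AB}&=\delta_{\bar s\bar s'}\delta_{\bar t\bar t'}\frac{\sqrt{m_\lambda m_{\lambda'}}}{m_{\bar\lambda}}\sum_{y\in\SYT(\theta(\bar\lambda))}\langle\phi^\lambda_{f,t}|y^\lambda\rangle\langle y^{\lambda'}|\psi^{\lambda'}_{g,t'}\rangle .\label{eq:contr}
\end{align}
Here $\bar\lambda$ is the shape of $\bar s$, and the sum is empty if $\bar\lambda$ is not admissible.

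c) The matrix units and the partially transposed permutations are related by
\[
V'(\sigma)=\sum_{\gamma,A,B}[V'(\sigma)]^\gamma_{AB}\,\omega^\gamma_{AB},\qquad
\omega^\gamma_{AB}=m_\gamma\sum_{\sigma,\pi\in S(n)}\Wg(\sigma\pi)\,[V'(\sigma)]^\gamma_{BA}\,V'(\pi).
\]
Here $\Wg=(n!)^{-2}\sum_{\nu\vdash n,\,\ell(\nu)\le d}(d_\nu^2/m_\nu)\,\chi^\nu$ is the Weingarten function \cite{CS}.
\end{theorem}

Every quantity in this theorem is a finite expression in the entries of \eqref{eq:young} and in dimensions of irreps. The units with a given $k$ span the complement of the ideal generated by $k+1$ disjoint contractions inside the ideal generated by $k$. So the theorem gives the adapted direct sum decomposition considered in \cite{HSM}, for all ideals at once.

\begin{remark}
Theorem~\ref{thm:tri} and the proof of biorthogonality apply to every skew diagram. For $\theta=\nu/\kappa$ they give a basis of $\cS^\nu$ adapted to $S(|\kappa|)\times S(q)$, with all multiplicities resolved.
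\end{remark}

\subsection{The Gram matrix of maximally entangled pairs}

We now extend the vectors of \cite{SHM} to $k$ pairs. An \emph{arc set} $\fm$ consists of $k$ disjoint pairs $(i,j')$. It leaves $a$ unprimed and $b$ primed systems free. Let $\cD$ be the formal orthogonal sum, over all $\fm$, of the copies of $\Omega$ on the free systems. Denote its vectors by $[\fm,\xi]$. The group $G$ acts unitarily on $\cD$ by relabelling, and
\[
\Psi:\cD\to L_\gamma,\qquad \Psi[\fm,\xi]=\xi\ot\bigotimes_{(i,j')\in\fm}\ket\Phi_{ij'}
\]
commutes with this action. The \emph{Gram matrix} is $\cQ=\Psi^\dagger\Psi$. For $q=k=1$ it is the matrix $Q(\alpha)$ of \cite{SHM}.

Let $\fm_0=\{(a+j,(b+j)'):1\le j\le k\}$, so that $\Psi[\fm_0,\xi]=F^k\xi$. Its stabilizer is $K=S(a)\times S(b)\times S(k)$, where $S(k)$ permutes the arcs. Put
\[
Z_j=d+\sum_{i<a+j}\bigl(i\ \ a{+}j\bigr)+\sum_{i\le b}\bigl(i'\ \ (b{+}j)'\bigr),\qquad Z=Z_1Z_2\cdots Z_k\in\mathbb C[G].
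\]

For $\lambda\vdash p$ and $\mu\vdash q$ containing $\alpha$ and $\beta$, let $\cK^{\lambda\mu}=\cS^{\lambda/\alpha}\ot\cS^{\mu/\beta}$. Its basis vectors $\ket I$ are labelled by paths
\[
I:\quad(\alpha,\beta)=(\lambda^0,\mu^0)\to\dots\to(\lambda^k,\mu^k)=(\lambda,\mu),
\]
which add one box to each diagram at each step. Define
\[
h_j(I)=jd+c(\lambda^j)-c(\alpha)+c(\mu^j)-c(\beta),\qquad W_I=\prod_{j=1}^k\frac{j}{h_j(I)},
\]
with the convention that $W_I=0$ if $h_j(I)\le0$ for some $j\geq1$. We regard $h_j$ and $W$ as diagonal matrices. Let $P$ be the orthogonal projector onto the vectors of $\cK^{\lambda\mu}$ fixed by the diagonal action of $S(k)$. Each $Z_j$ commutes with $S(a)\times S(b)$, so it acts on $\cK^{\lambda\mu}$, by
\begin{equation}\label{eq:Zj}
Z_j=h_j-h_{j-1}-\sum_{l<j}1\ot\varphi^{\mu/\beta}((l\,j)).
\end{equation}

\begin{theorem}\label{thm:gram}
Let $Q^{\lambda\mu}=ZP$ on $\cK^{\lambda\mu}$, and let $\ell=\ell(\alpha)+\ell(\beta)$. The following hold for every $d\geq\ell$.

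a) $\cQ\,\sigma[\fm_0,\xi]=\sigma Z[\fm_0,\xi]$ for all $\sigma\in G$ and $\xi\in\Omega$.

b) $Q^{\lambda\mu}$ is real, symmetric and positive semidefinite, and $\cQ$ is unitarily equivalent to the direct sum of $d_\lambda d_\mu$ copies of each block $Q^{\lambda\mu}|_{\ran P}$.

c) $Q^{\lambda\mu}WQ^{\lambda\mu}=Q^{\lambda\mu}$. The rank of $Q^{\lambda\mu}$ is $|\LR(\theta(\lambda),\mu)|$ if $\lambda$ is admissible, and zero otherwise.

d) The smallest and the largest eigenvalue of $\cQ$ are
\[
\prod_{j=0}^{k-1}(d-\ell-j)\qquad\text{and}\qquad\prod_{j=0}^{k-1}(d+\alpha_1+\beta_1+j).
\]
So $\cQ$ is invertible exactly when $d\geq\ell+k$, and the blocks of its inverse are then $PWP$.
\end{theorem}

For $q=k=1$ the smallest eigenvalue is $d-\ell(\alpha)\geq d-n+2$, in agreement with \cite{SHM,MHS}.

\subsection{A Hermitian form of the irreps}

Write $L_\gamma=\bigoplus\cN^{\lambda\mu}\ot\cS^\lambda\ot\cS^\mu$, where $\cN^{\lambda\mu}$ is the multiplicity space. We use $\bt$ for pairs of standard tableaux, and $\bt I$ for the extension of $\bt$ along a path $I$. Let $\xi_\bt$ be the Young basis of $\Omega$. Since $F^k$ commutes with $S(a)\times S(b)$, Schur's lemma gives unique vectors $\eta_I\in\cN^{\lambda\mu}$, independent of $\bt$, with
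\begin{equation}\label{eq:eta}
F^k\xi_\bt=\sum_{\lambda,\mu}\sqrt{\frac{k!\,H_\alpha H_\beta}{H_\lambda H_\mu}}\ \sum_I\eta_I\ot\ket{\bt I}.
\end{equation}
Put $\zeta_I=\sqrt{W_I}\,\eta_I$. A bar on $I$ or $\bt$ deletes the last step. For a step $(\bar\lambda,\bar\mu)\to(\lambda,\mu)$ put
\[
\varepsilon^{\lambda\mu}_{\bar\lambda\bar\mu}=\sqrt{\max(h_k,0)\,\frac{H_{\bar\lambda}H_{\bar\mu}}{H_\lambda H_\mu}} .
\]
This makes sense because $h_k$ depends only on $(\lambda,\mu)$.

\begin{theorem}\label{thm:frame}
a) $\langle\eta_I|\eta_{I'}\rangle=Q^{\lambda\mu}_{II'}$, and $\sum_I\ket{\zeta_I}\bra{\zeta_I}$ is the identity on $\cN^{\lambda\mu}$.

b) The operator $\Pi=\bigoplus W^{1/2}Q^{\lambda\mu}W^{1/2}\ot1$ is an orthogonal projector on $\bigoplus\cK^{\lambda\mu}\ot\cS^\lambda\ot\cS^\mu$. The irrep $L_\gamma$ is unitarily equivalent to $\ran\Pi$, where $G$ acts by $1\ot\varphi^\lambda\ot\varphi^\mu$ and $\e$ acts by
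\[
\Pi\Bigl(\sum_{\bar I,\bar\bt}\ket{v_{\bar I\bar\bt}}\bra{v_{\bar I\bar\bt}}\Bigr)\Pi,\qquad
\ket{v_{\bar I\bar\bt}}=\sum_{\lambda,\mu}\varepsilon^{\lambda\mu}_{\bar\lambda\bar\mu}\ket I\ot\ket\bt .
\]
Here $\bar I$ is a path of length $k-1$ ending at the shape $(\bar\lambda,\bar\mu)$ of $\bar\bt$, and $I,\bt$ are the extensions of $\bar I,\bar\bt$ to $(\lambda,\mu)$. For $k=0$ the sum is empty.
\end{theorem}

In particular, the invariant positive operators on $L_\gamma$ are the operators $\Pi(\bigoplus O^{\lambda\mu}\ot1)\Pi$ with $O^{\lambda\mu}\geq0$. This form is suited to semidefinite programs.

\section{Examples and an application}\label{sec:ex}

\subsection{Examples with multiplicity two}

\begin{example}\label{ex:33}
Take $p=q=3$, $\alpha=\beta=(1)$ and $\lambda=\mu=(2,1)$. In reading order, the boxes of $\theta(\lambda)$ have contents $d,1,-1$. For $d\geq3$ there are two Littlewood--Richardson tableaux, with words $112$ and $121$. Listing boxes by content in the order of their entries, they give $R_f=C_f=(1,d,-1)$ and $(-1,d,1)$. Here $w=1$, $\Prow=(1+\tau_1)/2$ and $\Pcol=(1-\tau_2)/2$. Both off-diagonal entries of $M$ vanish, and both diagonal entries are
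\[
\frac14\Bigl(1+\frac1{d-1}\Bigr)\Bigl(1+\frac1{d+1}\Bigr)=\frac{d(d+2)}{4(d^2-1)} .
\]
For $d=2$ the first two boxes lie in one row. Only the word $112$ remains, with the same formula for $M_{ff}$.
\end{example}

\begin{example}\label{ex:k2}
Let $k=2$, with $\alpha$ and $\beta$ arbitrary. Suppose that $\lambda/\alpha$ consists of two non-adjacent boxes with contents $x_1,x_2$, and $\mu/\beta$ of two non-adjacent boxes with contents $y_1,y_2$. Put
\[
h=2d+x_1+x_2+y_1+y_2,\qquad X=\sqrt{(x_1-x_2)^2-1},\qquad Y=\sqrt{(y_1-y_2)^2-1}.
\]
In suitable eigenbases of the transposition, and in terms of Pauli matrices, \eqref{eq:young} and \eqref{eq:Zj} give
\[
2Z_1=h+(X\sigma_x-\sigma_z)\ot1+1\ot(Y\sigma_x-\sigma_z),\qquad Z_2=h-Z_1-1\ot\sigma_z .
\]
The range of $P$ is the subspace $\sigma_z\ot\sigma_z=1$, and on it
\[
Q^{\lambda\mu}=\frac14\begin{pmatrix}h^2-2h-X^2-Y^2&-2XY\\-2XY&h^2+2h-X^2-Y^2\end{pmatrix}.
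\]
The determinant is $\prod_{i,j}(d+x_i+y_j)$. The eigenvalues are $\frac14(h^2-X^2-Y^2)\pm\frac12\sqrt{h^2+X^2Y^2}$, and they are irrational in general. So the content formula for the spectrum at $q=1$ does not extend, although the formula for the inverse does.
\end{example}

\subsection{Exemplary application}

Let $\Tw(O)=|G|^{-1}\sum_{\sigma\in G}\sigma O\sigma^{-1}$. The operators $\rho_l=\Tw(F^l(F^l)^\dagger)$ generalize the port-based teleportation operator. They were treated analytically for $l=q$ in \cite{SMKH} and for $p=q$, $l=p-1$ in \cite{SMMHG}. The tight frame gives all of them.

\begin{corollary}\label{cor:rho}
On $L_\gamma$ we have $\rho_l=0$ for $l>k$. For $1\le l\le k$, the operator $\rho_l$ acts on $\cN^{\lambda\mu}$ as
\[
\frac{(p-l)!\,(q-l)!}{p!\,q!}\sum_Ih_k(I)\,h_{k-1}(I)\cdots h_{k-l+1}(I)\,\ket{\zeta_I}\bra{\zeta_I} .
\]
In particular, the nonzero eigenvalues of $\rho_k$ on $\cN^{\lambda\mu}$ are those of $\frac{a!\,b!\,k!}{p!\,q!}\,Q^{\lambda\mu}$.
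\end{corollary}

In the setting of Example~\ref{ex:33} we have $h=2d$ and $X^2=Y^2=3$. For $d\geq3$, Example~\ref{ex:k2} then gives the eigenvalues $\bigl(2d^2-3\pm\sqrt{4d^2+9}\bigr)/36$ for $\rho_2$.

\section{Conclusions}

We have extended the group-adapted matrix units of \cite{SHM} from one partial transposition and $d>n-2$ to all $p,q,d$ and all irreps. We have also determined the rank and a generalized inverse of the underlying Gram matrix in the same generality.

Two limitations remain. The basis \eqref{eq:basis} is biorthogonal, as in \cite{SHM}, while the frame of Theorem~\ref{thm:frame} respects the scalar product but is redundant. Gram--Schmidt orthogonalization in the label $f$ gives an orthonormal adapted basis, but we have no product formula for it. Also, the sums in our formulas can have exponentially many terms, and we make no claim about efficient quantum circuits.

\appendix
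\section{Appendix: proofs}

\subsection{Proof of Lemma~\ref{lem:pic}}

Write $x=x_f$. We show that
\begin{itemize}
\item[(i)] $x(i,j+1)$ is strictly left of and weakly below $x(i,j)$;
\item[(ii)] $x(i+1,j)$ is strictly below and weakly left of $x(i,j)$.
\end{itemize}
For (i), the box $x(i,j+1)$ is read later than $x(i,j)$. If it were in a lower row and weakly to the right, its entry would exceed $i$. This proves (i).

For (ii), the condition on the reading word says that $x(i+1,j)$ is read after $x(i,j)$. Its entry is larger, so it lies in a lower row. Suppose it is strictly to the right, with $j$ minimal. The box $x^*$ in the row of $x(i,j)$ and the column of $x(i+1,j)$ belongs to $\theta$. Its entry is at least $i$ and less than $i+1$, so it equals $i$. Since $x^*$ is read before $x(i,j)$, we have $j>1$, and $x^*$ is weakly right of $x(i,j-1)$. By minimality of $j$ it is weakly right of $x(i+1,j-1)$. By (i) it is then strictly right of $x(i+1,j)$, a contradiction.

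Hence for $(i,j)<(i',j')$ the box $x(i',j')$ is weakly below and weakly left of $x(i,j)$. It is strictly below if $i<i'$, and strictly left if $j<j'$. This gives the bounds on $r_f$.

Now let $x(i,j)$ be the left or upper neighbour of $x(i',j')$. Then $i\le i'$. If $j<j'$, the box $x(i',j')$ would be strictly left of $x(i,j)$, so $j\geq j'$. Both $R$ and $C$ therefore number $(i,j)$ before $(i',j')$. Thus $R_f$ and $C_f$ are standard. \qed

\subsection{Auxiliary lemmas}

The Bruhat order on $S(q)$ has the following standard properties \cite[Chapter 2]{BB}. Every subword of a reduced word for $w$ has a product $v\le w$. If $v\le w$, then the numbers of inversions satisfy $\inv v\le\inv w$, and for all $N,N'$
\begin{equation}\label{eq:bruhat}
\#\{l\le N:v(l)\le N'\}\ \geq\ \#\{l\le N:w(l)\le N'\}.
\end{equation}

\begin{lemma}\label{lem:supp}
For $z\in\SYT(\theta)$ and any permutation $w$, the vector $w\ket z$ is a combination of the $\ket{vz}$ with $v\le w$. If $wz$ is standard, then
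\[
\bra{wz}w\ket z=\prod\sqrt{1-(c(x)-c(x'))^{-2}},
\]
where the product is over the pairs of boxes that $z$ and $wz$ order differently.
\end{lemma}

\begin{proof}
Apply \eqref{eq:young} along a reduced word for $w$. Each term of the expansion corresponds to a subword, and only the full word has product $w$. The full word exchanges each pair in the product exactly once. These pairs are incomparable in $\theta$, because $z$ and $wz$ are both standard. So all intermediate fillings are standard.
\end{proof}

\begin{lemma}\label{lem:strip}
Let $\theta$ be a skew diagram with $m$ boxes, let $z\in\SYT(\theta)$, and put $c_i=c(z^{-1}(i))$. If no two boxes share a column, then
\[
\bra z\sum_{u\in S(m)}u\ket z=\varpi(z):=\prod_{i<j}\Bigl(1+\frac1{c_j-c_i}\Bigr).
\]
If no two boxes share a row, the same holds with $u$ replaced by $\sgn(u)u$ and $c_i$ by $-c_i$.
\end{lemma}

\begin{proof}
In the first case the contents are distinct, and they differ by one only for neighbours in a row. So $\varpi$ is positive on standard fillings and zero on all other bijective fillings. The antisymmetrization of $\prod_{i<j}(c_j-c_i+1)$ is $m!\prod_{i<j}(c_j-c_i)$, since antisymmetric polynomials of lower degree vanish. Hence $\sum_z\varpi(z)=m!$.

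By \eqref{eq:young}, a vector $\sum v_z\ket z$ is invariant exactly when $v_{\tau_iz}=\sqrt{(1-1/r)/(1+1/r)}\,v_z$ for all standard pairs $z,\tau_iz$. The choice $v_z=\sqrt{\varpi(z)/m!}$ solves these equations and has norm one. The solution is unique up to scale, because standard tableaux are connected by such exchanges. Thus $\sum_uu=m!\,\ket v\bra v$, which proves the first claim.

For the second claim, tensor \eqref{eq:young} with the sign representation and multiply each $\ket z$ by the sign of $z$ relative to a fixed tableau. This gives Young's form for the transposed diagram.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tri}}

The groups $S_R$ and $S_C$ are generated by adjacent transpositions. Hence
\begin{equation}\label{eq:expand}
M_{fg}=\sum_{u\in S_R,\ u'\in S_C}\bra{R_f}\Prow\ket{uR_f}\ \bra{uR_f}w\ket{u'C_g}\ \bra{u'C_g}\Pcol\ket{C_g},
\end{equation}
where only standard $uR_f$ and $u'C_g$ occur. By Lemma~\ref{lem:supp}, a nonzero term requires
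\begin{equation}\label{eq:v}
uR_f=v\,u'C_g\qquad\text{for some }v\le w .
\end{equation}

\emph{Triangularity.} Fix $l$ and $i$. Let $\nu_r$ and $\kappa_r$ count the letters $r$ among the first $l$ letters of $f$ and of $g$, respectively. Then $\kappa$ is a partition, and $x_g^{-1}$ maps the first $l$ boxes of $\theta$ onto its diagram.

Apply \eqref{eq:bruhat} with $N$ the number of boxes of $\mu$ in columns $>\kappa_i$, and $N'$ the number in rows $\le i$. The right side counts the boxes of $\mu$ with both properties, so it equals $\sum_{r\le i}(\mu_r-\kappa_i)$. The permutation $u'$ preserves $\{1,\dots,N\}$ and $u$ preserves $\{1,\dots,N'\}$. By \eqref{eq:v}, the left side is therefore the size of
\[
\mathcal X=\{x\in\theta:\ f(x)\le i\ \text{ and }\ x_g^{-1}(x)\text{ lies in a column}>\kappa_i\}.
\]
Among the first $l$ boxes of $\theta$, exactly $\sum_{r\le i}(\kappa_r-\kappa_i)$ satisfy the second condition. Among the remaining boxes, exactly $\sum_{r\le i}(\mu_r-\nu_r)$ satisfy the first. Hence
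\[
\sum_{r\le i}(\mu_r-\kappa_i)\le|\mathcal X|\le\sum_{r\le i}(\kappa_r-\kappa_i)+\sum_{r\le i}(\mu_r-\nu_r).
\]
This says that $\sum_{r\le i}\nu_r\le\sum_{r\le i}\kappa_r$. As $l$ and $i$ were arbitrary, $f\unlhd g$.

\emph{Diagonal.} For $f=g$, condition \eqref{eq:v} gives $v=(uR)(u'C)^{-1}$. So $\inv v$ counts the pairs of boxes of $\mu$ that $uR$ and $u'C$ order differently. There are three kinds of pairs.
\begin{itemize}
\item A pair in different rows and columns counts exactly when it is comparable, whatever $u$ and $u'$ are.
\item A pair in one row counts exactly when $u$ inverts it.
\item A pair in one column counts exactly when $u'$ inverts it.
\end{itemize}
Thus $\inv v=\inv w+\inv u+\inv u'$, and $v\le w$ forces $u=u'=1$. Only one term of \eqref{eq:expand} remains.

Since $wC_f=R_f$, Lemma~\ref{lem:supp} shows that its middle factor is the second product in \eqref{eq:diag}. By (i), the boxes $x_f(i,\cdot)$ lie in distinct columns, and $R_f$ numbers them consecutively by increasing content. By (ii), the boxes $x_f(\cdot,j)$ lie in distinct rows, and $C_f$ numbers them consecutively by decreasing content. Lemma~\ref{lem:strip}, applied to each of these sets, evaluates the two outer factors. Together they give the prefactor and the first product in \eqref{eq:diag}.

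Positivity follows from Lemma~\ref{lem:pic}. Formula \eqref{eq:D} is the terminating Neumann series for the inverse of a triangular matrix. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

By Young's rule \cite{Fulton}, $\Prow$ vanishes on $\cS^\nu$ unless $\nu$ dominates $\mu$, and $\Pcol$ vanishes unless $\mu$ dominates $\nu$. On $\cS^\mu$ the projector $\Prow$ has rank one and fixes $\ket{t_0}$. Comparing in every irrep, we get
\[
E^\mu_{t_0t_0}\,w\,\Pcol=\Prow\,w\,\Pcol\qquad\text{in }\mathbb C[S(q)].
\]
The matrices $D$ are real and $w_0^2=1$. So for $f\in\LR(\theta(\lambda),\mu)$ and $g\in\LR(\theta(\lambda),\mu')$,
\[
\langle\phi^\lambda_{f,t}|\psi^\lambda_{g,t'}\rangle
=\delta_{\mu\mu'}\delta_{tt'}\sum_{f'}D_{ff'}\bra{R_{f'}}E^\mu_{t_0t_0}w\Pcol\ket{C_g}
=\delta_{\mu\mu'}\delta_{tt'}\delta_{fg}.
\]
By \eqref{eq:LR} the number of these vectors is $\dim\cS^{\theta(\lambda)}$. They are therefore bases, and a) follows.

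A permutation $\pi$ of the primed systems acts by $w_0\pi w_0$, and
\[
(w_0\pi w_0)\,w_0E^\mu_{t't_0}=\sum_t\varphi^\mu_{tt'}(\pi)\,w_0E^\mu_{tt_0}.
\]
This gives \eqref{eq:perm}. Inserting the entries of $\e$ from Fact~\ref{fact:GT} gives \eqref{eq:contr} without the factor $\delta_{\bar t\bar t'}$. That factor follows from \eqref{eq:perm} and Schur's lemma, since $\e$ commutes with $S(q-1)$.

The first formula in c) is the expansion in matrix units. For the second, every $O$ in the span of the $V(\sigma)$ satisfies the Weingarten identity \cite{CS}
\[
O=\sum_{\sigma,\pi}\Wg(\sigma\pi)\Tr[OV(\sigma)]\,V(\pi).
\]
Partial transposition preserves the form $\Tr[O_1O_2]$, so the identity holds on $\cA_{p,q}$ with $V'$ in place of $V$. Apply it to $\omega^\gamma_{AB}$, using $\Tr[\omega^\gamma_{AB}V'(\sigma)]=m_\gamma[V'(\sigma)]^\gamma_{BA}$. \qed

\subsection{Proof of Theorem~\ref{thm:gram} a), b)}

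We use induction on $k$ with $\gamma$ fixed. A bar marks objects for $(p-1,q-1)$. The case $k=0$ is trivial.

Let $\iota[\bar\fm,\xi]=[\bar\fm\cup\{(p,q')\},\xi]$. Every vector $[\fm,\xi']$ is of exactly one of four types:
\begin{enumerate}
\item $(p,q')\in\fm$, and the vector is $\iota[\bar\fm,\xi]$;
\item $(i,q')\in\fm$ with $i<p$, and the vector is $(i\,p)\,\iota[\bar\fm,\xi]$;
\item $q'$ is free and $(p,j')\in\fm$, and the vector is $(j'q')\,\iota[\bar\fm,\xi]$ with $j'$ free in $\bar\fm$;
\item both $p$ and $q'$ are free.
\end{enumerate}
Let $\Lambda:\cD\to\bar\cD$ send it to $d[\bar\fm,\xi]$, $[\bar\fm,\xi]$, $[\bar\fm,\xi]$ and $0$, respectively. We have $F^\dagger F=d$ and $F^\dagger(i\,p)F=F^\dagger(j'q')F=1$, and contractions annihilate $\Omega$. Hence $F^\dagger\Psi=\bar\Psi\Lambda$.

The map $\Lambda$ commutes with $S(p-1)\times S(q-1)$, and its adjoint is
\[
\Lambda^\dagger[\bar\fm,\xi]=\Bigl(d+\sum_{i<p}(i\,p)+\sum_{j'\text{ free in }\bar\fm}(j'q')\Bigr)\iota[\bar\fm,\xi].
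\]
In particular $\Lambda^\dagger[\bar\fm_0,\xi]=Z_k[\fm_0,\xi]$. Therefore
\[
\cQ[\fm_0,\xi]=\Psi^\dagger F^k\xi=\Lambda^\dagger\bar\Psi^\dagger F^{k-1}\xi=\Lambda^\dagger Z_1\cdots Z_{k-1}[\bar\fm_0,\xi]=Z[\fm_0,\xi].
\]
Since $\cQ$ commutes with $G$, this proves a).

The module $\cD$ is induced from the $K$-module $\Omega$, on which $S(k)$ acts trivially. By Frobenius reciprocity, the $G$-maps $\cD\to\cS^\lambda\ot\cS^\mu$ are exactly the maps $\Theta_v$, $v\in\ran P$, determined by
\[
\Theta_v[\fm_0,\xi_\bt]=\sum_Iv_I\ket{\bt I}.
\]
By a), $Zv\in\ran P$ and $\Theta_v\cQ=\Theta_{Zv}$. So the spectrum of $\cQ$ consists of the spectra of the blocks $Z|_{\ran P}$, each repeated $d_\lambda d_\mu$ times.

It remains to identify $ZP$ with the Gram matrix $\Gamma_{II'}=\langle\eta_I|\eta_{I'}\rangle$. Expanding over the cosets of $K$,
\[
\cQ[\fm_0,\xi_\bt]=\frac1{|K|}\sum_{\sigma\in G}\sum_{\bt'}\langle\sigma F^k\xi_{\bt'}|F^k\xi_\bt\rangle\ \sigma[\fm_0,\xi_{\bt'}].
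\]
By \eqref{eq:eta}, with $\varphi^{\lambda\mu}=\varphi^\lambda\ot\varphi^\mu$,
\[
\langle\sigma F^k\xi_{\bt'}|F^k\xi_\bt\rangle=\sum_{\lambda,\mu}\frac{k!H_\alpha H_\beta}{H_\lambda H_\mu}\sum_{I,I'}\Gamma_{II'}\,\varphi^{\lambda\mu}_{\bt I',\bt'I}(\sigma).
\]
Apply $\Theta_v$ and sum over $\sigma$ by Schur orthogonality. The result is $\sum_{I'}(\Gamma^Tv)_{I'}\ket{\bt I'}$, multiplied by
\[
\frac1{a!\,b!\,k!}\cdot\frac{k!H_\alpha H_\beta}{H_\lambda H_\mu}\cdot\frac{p!\,q!}{d_\lambda d_\mu}\cdot d_\alpha d_\beta=1 .
\]
Thus $\Gamma^Tv=Zv$ on $\ran P$. The vector $F^k\xi_\bt$ is fixed by $S(k)$, so $\Gamma=P\Gamma P$. Hence $\Gamma^T=ZP$ is real, and since $\Gamma$ is Hermitian, $\Gamma=ZP$. This proves b) and the first claim of Theorem~\ref{thm:frame} a). \qed

\subsection{Proof of Theorem~\ref{thm:frame} and Corollary~\ref{cor:rho}}

Let $k\geq1$. Let $\mathcal B=pq\Tw(\e)$, the sum of the contractions of all pairs $(i,j')$. The quadratic Casimir operator of $U(d)$ acts on $\cH_{p,q}$ as
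\[
(p+q)d+2\sum_{i<j}(i\,j)+2\sum_{i<j}(i'j')-2\mathcal B .
\]
Its eigenvalue depends only on $\gamma$. Evaluating it on $\Omega$, where all contractions vanish, gives $(a+b)d+2c(\alpha)+2c(\beta)$. Hence $\mathcal B$ acts on the $(\lambda,\mu)$ component of $L_\gamma$ as the scalar
\[
h=kd+c(\lambda)-c(\alpha)+c(\mu)-c(\beta).
\]

Contractions are positive semidefinite, so $\ker\mathcal B\cap L_\gamma$ is their common kernel in $L_\gamma$. This subspace is invariant under $G$ and $\e$. It does not contain $F^k\xi$ for $\xi\neq0$, so it is zero by irreducibility. Thus
\begin{equation}\label{eq:pos}
\cN^{\lambda\mu}\neq0\quad\Longrightarrow\quad h>0 .
\end{equation}

By Schur's lemma there are linear maps $F^{\lambda\mu}_{\bar\lambda\bar\mu}:\cN^{\bar\lambda\bar\mu}\to\cN^{\lambda\mu}$ such that
\[
F(\eta\ot\ket{\bar\bt})=\sum_{\lambda,\mu}\bigl(F^{\lambda\mu}_{\bar\lambda\bar\mu}\eta\bigr)\ot\ket\bt .
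\]
Comparing \eqref{eq:eta} for $k-1$ and $k$ gives $F^{\lambda\mu}_{\bar\lambda\bar\mu}\eta_{\bar I}=\sqrt{kH_{\bar\lambda}H_{\bar\mu}/(H_\lambda H_\mu)}\;\eta_I$. Together with \eqref{eq:pos} at each step, this shows that $\eta_I=0$ whenever $W_I=0$. It also gives
\begin{equation}\label{eq:Fzeta}
F(\zeta_{\bar I}\ot\ket{\bar\bt})=\sum_{\lambda,\mu}\varepsilon^{\lambda\mu}_{\bar\lambda\bar\mu}\ \zeta_I\ot\ket\bt .
\end{equation}

Assume the resolution of the identity for $k-1$; it is trivial for $k=0$. The map $F^\dagger$ sends $L^{p,q}_\gamma$ into $L^{p-1,q-1}_\gamma$. So on $L_\gamma$ the operator $\e=FF^\dagger$ is the sum of $\ket{\chi}\bra{\chi}$ over the vectors $\chi$ in \eqref{eq:Fzeta}.

Twirling keeps the diagonal $(\lambda,\mu)$ blocks and takes the normalized partial trace over $\cS^\lambda\ot\cS^\mu$. On a nonzero space $\cN^{\lambda\mu}$ we therefore have
\[
\frac h{pq}\,1=\sum_I\frac{d_{\bar\lambda}d_{\bar\mu}}{d_\lambda d_\mu}\bigl(\varepsilon^{\lambda\mu}_{\bar\lambda\bar\mu}\bigr)^2\ket{\zeta_I}\bra{\zeta_I}=\frac h{pq}\sum_I\ket{\zeta_I}\bra{\zeta_I} .
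\]
By \eqref{eq:pos} we may cancel $h$. This proves a). It also shows that $\cN^{\lambda\mu}=0$ unless $\lambda$ and $\mu$ contain $\alpha$ and $\beta$.

Define $J$ by $J^\dagger(\ket I\ot\ket\bt)=\zeta_I\ot\ket\bt$. By a), $J^\dagger J=1$ and $JJ^\dagger=\Pi$. The isometry $J$ commutes with $G$, and the vectors \eqref{eq:Fzeta} are $J^\dagger\ket{v_{\bar I\bar\bt}}$. This proves b).

For Corollary~\ref{cor:rho}, if $l>k$ then $\gamma$ does not occur in $\cH_{p-l,q-l}$, so $\rho_l=0$ on $L_\gamma$. If $l\le k$, insert the resolution of the identity of $L_\gamma^{p-l,q-l}$ into $F^l(F^l)^\dagger$, apply \eqref{eq:Fzeta} $l$ times, and twirl as above. Step $j$ contributes the factor $h_j/((a+j)(b+j))$. For $l=k$ use $h_1\cdots h_k\ket{\zeta_I}\bra{\zeta_I}=k!\,\ket{\eta_I}\bra{\eta_I}$. \qed

\subsection{Proof of Theorem~\ref{thm:gram} c), d)}

Write $Q=Q^{\lambda\mu}$. Taking matrix elements of $\sum_IW_I\ket{\eta_I}\bra{\eta_I}=1$ between the vectors $\eta_I$ gives $QWQ=Q$. These vectors span $\cN^{\lambda\mu}$, so the rank of $Q$ is $\dim\cN^{\lambda\mu}$. Theorem~\ref{thm:main} gives this dimension, which proves c).

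The $i$-th box added to $\alpha$ has content between $1-\ell(\alpha)-i$ and $\alpha_1+i-1$, and similarly for $\beta$. Hence
\begin{equation}\label{eq:hbound}
d-\ell-j+1\ \le\ h_j/j\ \le\ d+\alpha_1+\beta_1+j-1 .
\end{equation}
Add all the boxes to the first columns of $\alpha$ and $\beta$, or all to the first rows. In both cases $\cK^{\lambda\mu}$ is one-dimensional and $P=1$. By \eqref{eq:Zj}, $Z_j$ equals the left or the right side of \eqref{eq:hbound}, respectively. So both numbers in d) are eigenvalues of $\cQ$.

Let $Qv=xv$ with $x>0$ and $\|v\|=1$. Then $v_I=0$ whenever $W_I=0$, because $\eta_I=0$ there. Part c) gives $x\bra vW\ket v=1$, and the upper bound follows from \eqref{eq:hbound}.

If $\ell\le d<\ell+k$, the first product in d) is zero, and it is the smallest eigenvalue because $\cQ\geq0$. Let $d\geq\ell+k$. By \eqref{eq:hbound} all $h_j$ are positive on this range, so $W$ is a rational function of $d$ without poles there. For large integers $d$ the matrix $Z$ is invertible, and c) gives $QPWP=P$. This is an identity of rational functions of $d$, so it holds for all $d\geq\ell+k$. On $\ran P$ we obtain $Q^{-1}=PWP\le\max_IW_I$, and the lower bound follows from \eqref{eq:hbound}. \qed

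\end{document}
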